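\documentclass{llncs}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\def\CG{{\cal G}}
\def\CSUM{\textsc{Sum}}
\def\EX{{\mathbb E}}

\begin{document}

\title{The Exact Price of Stability of Weighted Congestion Games with Polynomial Latencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the price of stability of weighted congestion games with polynomial latency functions of maximum degree $d$, for every $d\geq1$. For $d=1$ it equals $2$. More generally, for $\epsilon$-approximate pure Nash equilibria it equals $2/(1+\epsilon)$ on the whole range $\epsilon\in[0,1]$. For $d\geq2$ it coincides with the price of anarchy $\Phi_d^{d+1}$, where $\Phi_d$ is the positive root of $(x+1)^d=x^{d+1}$. This holds for both pure and mixed Nash equilibria and, when $d\geq6$, for correlated and coarse correlated equilibria too. The previous bounds were a factor of about $2^{d+1}$ apart. For unweighted players and affine latency functions, we improve the upper bound $(1+\sqrt3)/(\epsilon+\sqrt3)$ on the approximate price of stability and obtain the exact value for all $\epsilon\leq1/3$.
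\end{abstract}

\section{Introduction}
Two ratios are commonly used to measure the damage caused by selfish behavior. The price of anarchy (PoA) compares the worst equilibrium of a game with the social optimum, and the price of stability (PoS) \cite{ADKTWR} does the same for the best one. For weighted congestion games with polynomial latency functions, the former has been known exactly for twenty years \cite{ADGMS}. The latter, to the best of our knowledge, has not been determined for any degree $d\geq1$. Lower bounds on the PoS are difficult because one has to exclude every cheap equilibrium.

Bil\`o \cite{B} studies these measures through a primal-dual method. For affine latency functions, he bounds the price of stability of $\epsilon$-approximate pure Nash equilibria ($\epsilon$-PoS) by $2/(1+\epsilon)$ in the weighted case, with no matching lower bound. In the unweighted case he rederives the bound $(1+\sqrt3)/(\epsilon+\sqrt3)$ of \cite{CKS} and suggests that it is not tight. He then bounds the PoS of unweighted games with quadratic and cubic latency functions, leaving weighted players open. We settle the first and the third of these questions and confirm the suggestion about the second.

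\medskip
\noindent{\bf Our Contribution.} Let $\Phi_d$ be the positive root of $(x+1)^d=x^{d+1}$. Our main result (Theorems \ref{thm-w} and \ref{thm-poly}) is that the PoS of weighted congestion games of maximum degree $d$ is exactly
\[
2\quad\mbox{for } d=1,\qquad\qquad \Phi_d^{d+1}\quad\mbox{for every } d\geq2.
\]
In particular, it is about $9.909$ for quadratic and $47.82$ for cubic latency functions. So, as soon as quadratic terms are allowed, the best equilibrium offers no better worst-case guarantee than the worst one. Our instances have a unique mixed Nash equilibrium, which is pure. For $d=1$ and $d\geq6$ we give instances in which it is also the unique coarse correlated equilibrium (Theorems \ref{thm-w} and \ref{thm-cce}).

For unweighted players and affine latency functions, set
\begin{equation}\label{gamma}
\gamma(\epsilon)=\frac{2+\alpha^2+\sqrt{\alpha^4-2\alpha^3+4}}{\alpha(2+\alpha)},\qquad\mbox{where }\alpha=1+\epsilon .
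\end{equation}
We prove that the $\epsilon$-PoS equals $\gamma(\epsilon)$ for $\epsilon\leq1/3$ (Theorems \ref{thm-un-up} and \ref{thm-un-low}). At $\epsilon=1/3$, for instance, the known interval $[1.185,1.323]$ collapses to $6/5$. For $1/3<\epsilon<1$ our two bounds do not meet: at $\epsilon=1/2$ they shrink $[1.090,1.225]$ to $[1.099,1.112]$. Figure \ref{fig1} collects the results. We also leave open the exact value for correlated equilibria when $2\leq d\leq5$, and we do not treat approximate equilibria when $d\geq2$.

\begin{figure}
\begin{center}
\renewcommand{\arraystretch}{1.6}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|l|c|c|c|}
\hline
Games & Conditions & Previously known & This paper\\\hline\hline
Weighted, $d=1$ & $\epsilon\in[0,1]$ & $\leq\frac{2}{1+\epsilon}$ \cite{B} & $=\frac2{1+\epsilon}$\\\hline
Weighted, $d\geq2$ & $\epsilon=0$ & $\geq\left((\frac12-o(1))\Phi_d\right)^{d+1}$ \cite{CGGS} & $=\Phi_d^{d+1}$\\\hline
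Unweighted, $d=1$ & $\epsilon\in[0,\frac13]$ & $\leq\frac{1+\sqrt3}{\epsilon+\sqrt3}$ \cite{CKS} & $=\gamma(\epsilon)$\\\hline
Unweighted, $d=1$ & $\epsilon\in(\frac13,1)$ & $\leq\frac{1+\sqrt3}{\epsilon+\sqrt3}$ \cite{CKS} & $\in\left[\gamma(\epsilon),\frac{3-\epsilon}{(1+\epsilon)(2-\epsilon)}\right]$\\\hline
\end{tabular}
\caption{The $\epsilon$-PoS of congestion games with latency functions of maximum degree $d$.}\label{fig1}
\end{center}
\end{figure}

\noindent{\bf Related Works.} Aland et al.\ \cite{ADGMS} show that the PoA of weighted games of maximum degree $d$ is $\Phi_d^{d+1}$. For unweighted players, the PoS is $1+1/\sqrt3$ when $d=1$ \cite{CFKKM,CK}. After the bounds of \cite{B} for $d=2,3$, Christodoulou and Gairing \cite{CG} computed it for all $d$, and it grows linearly in $d$. Christodoulou, Koutsoupias and Spirakis \cite{CKS} give non-matching upper and lower bounds on the $\epsilon$-PoS of unweighted affine games.

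The work closest to ours is that of Christodoulou, Gairing, Giannakopoulos and Spirakis \cite{CGGS}. For weighted games with $d\geq9$, they prove the lower bound $(\beta_d\Phi_d)^{d+1}$, where $0.38\leq\beta_d\leq1/2$ and $\beta_d\to1/2$. It holds also for mixed and correlated equilibria, and they leave the remaining gap as an open problem. For weighted affine games we know of no earlier lower bound beyond the unweighted ones. Upper bounds for approximate equilibria of weighted games appear in \cite{CF,CGGS,GP}.

We borrow several ideas. Forcing the players one after the other along a geometric sequence of weights comes from \cite{CGGS}, and the effect of a boundary on a long chain recalls spatial coupling in coding theory \cite{KRU}. Resources attached to ordered pairs of players, which offset the congestion on a crowded resource, come from \cite{CK,CKS,CG}. The comparison of a potential minimizer with both the optimum and its own unilateral deviations is due to \cite{CK,CFKKM}, and we use it in the resource-by-resource form of \cite{B}. The asymmetry exploited in Section \ref{sec-nash} is the one which prevents weighted games from having a potential \cite{HKM}. Gadgets which destroy unwanted pure equilibria are used for hardness proofs in \cite{DS,CGGPW}.

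\medskip
\noindent{\bf Paper Organization.} Section \ref{sec-def} fixes the notation and Section \ref{sec-tech} develops our tools. Section \ref{sec-aff} deals with affine latency functions and Section \ref{sec-poly} with higher degrees. Three computational lemmas are proved in the Appendix.

\section{Definitions}\label{sec-def}
A {\em weighted congestion game} $\CG$ has a set of players $[n]=\{1,\ldots,n\}$ and a finite set $E$ of resources. Player $i$ has a weight $w_i>0$ and a set of strategies $\Sigma_i\subseteq2^E$. The game is {\em unweighted} if all weights equal $1$. Each resource $e$ has a latency function $\ell_e$. The game has {\em maximum degree $d$} if every $\ell_e$ is a polynomial of degree at most $d$ with non-negative coefficients, and it is {\em affine} if this holds with $d=1$.

In a strategy profile $S=(s_1,\ldots,s_n)$, the congestion of $e$ is ${\cal L}_e(S)=\sum_{i:e\in s_i}w_i$ and player $i$ pays $c_i(S)=\sum_{e\in s_i}\ell_e({\cal L}_e(S))$. The social function is the total latency
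\[
\CSUM(S)=\sum_{i\in[n]}w_ic_i(S)=\sum_{e\in E}{\cal L}_e(S)\,\ell_e({\cal L}_e(S)),
\]
as in \cite{ADGMS,CGGS} and in the linear programs of \cite{B}. A resource is {\em private} if only one player can use it.

Let $(S_{-i}\diamond t)$ be the profile $S$ with $s_i$ replaced by $t$. Throughout, $\epsilon\in[0,1]$ and $\alpha=1+\epsilon$. A profile $S$ is an {\em $\epsilon$-approximate pure Nash equilibrium} ($\epsilon$-PNE) if $c_i(S)\leq\alpha\,c_i(S_{-i}\diamond t)$ for all $i$ and $t\in\Sigma_i$. A $0$-PNE is called a PNE. A distribution over profiles is a {\em coarse correlated equilibrium} if $\EX[c_i(S)]\leq\EX[c_i(S_{-i}\diamond t)]$ for all $i$ and $t\in\Sigma_i$. It is a {\em mixed Nash equilibrium} if, in addition, it is a product distribution. Correlated equilibria lie between these two classes.

We denote by $\epsilon$-PoS$(\CG)$ the least social value of an $\epsilon$-PNE divided by $\min_S\CSUM(S)$, and we drop $\epsilon$ when it is zero. For randomized equilibria the expected social value is used instead. The price of stability of a class of games is the supremum over those members which possess an equilibrium of the given kind. We rely on the following result.

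\begin{proposition}[Aland et al.\ \cite{ADGMS}]\label{prop-poa}
In a weighted congestion game of maximum degree $d$, every pure or mixed Nash equilibrium has expected social value at most $\Phi_d^{d+1}\min_S\CSUM(S)$.
\end{proposition}

\section{The Technique}\label{sec-tech}
Our upper bounds use the standard potential argument (see, e.g., \cite{GP}). Let $S_{-i}$ denote $S$ with player $i$ removed, and suppose that a function $\Psi$ satisfies
\begin{equation}\label{pot}
w_ic_i(S)\leq\Psi(S)-\Psi(S_{-i})\leq\alpha\,w_ic_i(S)\qquad\mbox{for all $S$ and $i$.}
\end{equation}
Then every profile $K$ minimizing $\Psi$ is an $\epsilon$-PNE, because
\[
w_ic_i(K)\leq\Psi(K)-\Psi(K_{-i})\leq\Psi(K_{-i}\diamond t)-\Psi(K_{-i})\leq\alpha\,w_ic_i(K_{-i}\diamond t).
\]

Our lower bounds start from {\em binary games}, in which each player $i$ has two strategies $s_i^K$ and $s_i^O$. These form the profiles $K$ and $O$. We say that $i$ {\em plays $K$} or {\em plays $O$}, and we write $c_i^K(S)=c_i(S_{-i}\diamond s_i^K)$ and $c_i^O(S)=c_i(S_{-i}\diamond s_i^O)$. The profile $K$ is {\em $\epsilon$-forced} if the players can be ordered so that $c_i^O(S)>\alpha\,c_i^K(S)$ whenever all the predecessors of $i$ play $K$ in $S$. Additional players with a single strategy may be present, and no condition is imposed on them.

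\begin{lemma}\label{lem-forced}
If $K$ is $\epsilon$-forced, then it is the only $\epsilon$-PNE and the only coarse correlated equilibrium.
\end{lemma}
\begin{proof}
Clearly $K$ is a PNE. Take an equilibrium of either kind and assume inductively that the predecessors of $i$ play $K$ with probability one. Then $c_i^O>\alpha c_i^K\geq c_i^K$ with probability one. If $i$ played $O$ with positive probability, the deviation to $s_i^K$ would violate the equilibrium condition.\qed
\end{proof}

The obstacle to forcing a player is that her successors may crowd the resources in $s_i^K$. The following construction gives us precise control over this effect.

\medskip
\noindent{\bf The layered game.} Fix a degree $d$, reals $x>0$ and $\rho>1$, and positive integers $m$ and $M$. Set $V_0=0$, $V_j=\rho^j$ for $j\geq1$, and $W_j=V_{j+1}-V_j$. There are levels $0,\ldots,m$. Level $j$ consists of $N_j=M^{m+1-j}$ players of weight $\omega_j=W_j/N_j$, so the levels below $j$ have total weight $V_j$.

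For $j\in[m]$, let $q_j=x\omega_j/V_j$, which is less than $1$ for large $M$. Let $T_j$ be the random set which contains each player of a level below $j$ independently with probability $q_j$. For every player $i$ of level $j\geq1$ and every set $T$ of players of lower levels, we create a resource $e_{i,T}$ with latency function
\[
\ell_{e_{i,T}}(z)=\frac{\Pr[T_j=T]}{W_j}\left(\frac z{\omega_j}\right)^d .
\]
The strategy $s_i^O$ consists of all the resources $e_{i,T}$. For a player $i$ of level $0$, it consists instead of a private resource of constant latency $B=3x(1+x)^d/(\rho-1)$. For every player $i$, the strategy $s_i^K$ consists of all the resources $e_{i',T}$ with $i\in T$, together with a resource of latency zero. Note that the game is deterministic: the random sets only serve to define the coefficients.

Given a profile $S$, let $u_j$ be the fraction of level $j$ which plays $K$, with $u_j=1$ for $j>m$, and define
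\[
y_l=\frac x{V_l}\sum_{j<l}W_ju_j\in[0,x]\qquad(l\geq1).
\]

\begin{lemma}\label{lem-layer}
Fix $d,x,\rho,m$ and let $M\to\infty$. The following hold uniformly in $S$.
\begin{itemize}
\item[(a)] $\CSUM(K)\geq mx^{d+1}$ and $\CSUM(O)=m+\rho B$.
\item[(b)] If $i$ has level $0$ and $M$ is large, then $c_i^O(S)>2c_i^K(S)$.
\item[(c)] If $i$ has level $j\geq1$, then $W_jc_i^O(S)\geq(1+y_j)^d$ and
\[
W_jc_i^K(S)\leq x(\rho-1)\sum_{l=j+1}^\infty\rho^{j-l}\left((1-u_l)(1+y_l)^d+u_ly_l^d\right)+o(1).
\]
\end{itemize}
\end{lemma}
\begin{proof}
For $j\in[m]$, let $Z_j$ be the total weight of the members of $T_j$ who play $K$ in $S$, divided by $\omega_j$. Then $\EX[Z_j]=y_j$. In the profile $K$, the resources $e_{i,T}$ with $i$ of level $j$ contribute $\EX[Z_j^{d+1}]$ to the social value, which is at least $x^{d+1}$ by Jensen's inequality. In $O$ they contribute $1$, and level $0$ contributes $W_0B=\rho B$. This proves (a). Jensen's inequality also gives $W_jc_i^O(S)=\EX[(1+Z_j)^d]\geq(1+y_j)^d$.

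To bound $c_i^K(S)$ we need a moment estimate. Let $Z=\sum_rX_r$ be a sum of independent variables with values in $[0,\tau]$, with $\EX[Z]\leq y$, and let $a\geq0$. Since $Z\leq\tau+(Z-X_r)$ and $Z-X_r$ is independent of $X_r$,
\[
\EX[(a+Z)^d]=a\,\EX[(a+Z)^{d-1}]+\sum_r\EX[X_r(a+Z)^{d-1}]\leq(a+y)\,\EX[(a+\tau+Z)^{d-1}].
\]
By induction on $d$, we get $\EX[(a+Z)^d]\leq(a+y+d\tau)^d$.

Take $\tau=\max_{j<l\leq m}\omega_j/\omega_l$, which is $o(1)$. Let $i$ have level $j\geq0$ and let $i'$ have level $l>j$. Put $\chi=1$ if $i'$ plays $O$, and $\chi=0$ otherwise. The event $i\in T_l$ has probability $q_l$. Conditioning on it and moving $i$ to $s_i^K$ changes only her own summand in $Z_l$, which is at most $\tau$. Hence the resources $e_{i',T}$ contribute at most $(q_l/W_l)(\chi+y_l+(d+1)\tau)^d$ to $c_i^K(S)$. Summing over $i'$ and using $N_lq_l/W_l=x\rho^{-l}$, we obtain
\[
c_i^K(S)\leq x\sum_{l=j+1}^m\rho^{-l}\left((1-u_l)(1+y_l)^d+u_ly_l^d\right)+o(1).
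\]
For $j=0$ this is at most $B/3+o(1)$, which proves (b). For $j\geq1$, multiply by $W_j=(\rho-1)\rho^j$ and add the non-negative terms with $l>m$.\qed
\end{proof}

\section{Application to Affine Latency Functions}\label{sec-aff}
In the upper bounds of this section we assume that $\ell_e(z)=a_ez$. As observed in \cite[Lemma 1]{B}, nothing is lost: a constant term $b_e$ can be replaced, for each player $i$, by a private resource with latency function $(b_e/w_i)z$ which she uses together with $e$.

\subsection{Bounding the Approximate Price of Stability for Unweighted Players}
Let $\epsilon<1$ and consider the polynomial
\[
P(g)=2\alpha g^2-(4+2\alpha^2)g+\alpha(2+\alpha).
\]
By (\ref{gamma}), its smaller root is $1/\gamma(\epsilon)$. This root lies in $(\alpha/2,1)$, because $P(\alpha/2)=\alpha^2(1-\alpha/2)>0$ and $P(1)=-(2-\alpha)^2<0$.

The potential used in \cite{B,CKS} depends only on the congestions. Ours also records whether a user of a resource is one of its users in the social optimum. It involves three parameters:
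\begin{equation}\label{par}
(g,p,\theta)=\begin{cases}
\left(\frac1{\gamma(\epsilon)},\ \frac1{\gamma(\epsilon)}-\epsilon,\ 1\right)&\mbox{if }0\leq\epsilon\leq\frac13,\\[4pt]
\left(\frac{\alpha(3-\alpha)}{4-\alpha},\ \frac12,\ \frac{2\alpha}{4-\alpha}\right)&\mbox{if }\frac13<\epsilon<1.
\end{cases}
\end{equation}
The next two lemmas are proved in the Appendix. In the language of \cite{B}, the second one states the feasibility of a dual solution.

\begin{lemma}\label{lem-par}
The parameters satisfy $(1-g)(4-2\alpha p)=(2-\alpha)^2$ and $\theta(1-p)=\alpha-g$. Moreover, $\max\{\frac12,1-\frac{3\alpha}8\}\leq p\leq\frac23$ and $\max\{1,\frac{3\alpha}4\}\leq\theta\leq\alpha$.
\end{lemma}

\begin{lemma}\label{lem-dual}
Let $f,o,k$ be non-negative integers. Set $\vartheta=\theta$ if $f+o=1$ and $\vartheta=\alpha$ otherwise, and let
\[
\Delta(f,o,k)=(f+1)o+\frac p2\,o(o-1)-\vartheta\big(f-(1-p)o\big)k-\alpha k^2+\frac{\alpha p}2\,k(k-1).
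\]
Then $\Delta(f,o,k)\leq(f+o)^2-g(f+k)^2$.
\end{lemma}

\begin{theorem}\label{thm-un-up}
Every unweighted affine game $\CG$ satisfies $\epsilon$-PoS$(\CG)\leq\gamma(\epsilon)$ for $\epsilon\in[0,1/3]$, and $\epsilon$-PoS$(\CG)\leq\frac{3-\epsilon}{(1+\epsilon)(2-\epsilon)}$ for $\epsilon\in(1/3,1)$.
\end{theorem}
\begin{proof}
In both cases the claimed bound is $1/g$. Fix a social optimum $O=(s_1^O,\ldots,s_n^O)$. Set $\vartheta_e=\theta$ if ${\cal L}_e(O)=1$, and $\vartheta_e=\alpha$ otherwise. In a profile $S$, let $X_e$ be the number of users $i$ of $e$ such that $e\in s_i^O$, and let $Y_e$ be the number of its other users. Define
\[
\Psi(S)=\sum_{e\in E}a_e\left(\frac{X_e(X_e+1)}2+\vartheta_eX_eY_e+\alpha\,\frac{Y_e(Y_e+1)}2\right).
\]
Removing a user of $e$ lowers the term of $e$ by either $a_e(X_e+\vartheta_eY_e)$ or $a_e(\vartheta_eX_e+\alpha Y_e)$. Since $1\leq\vartheta_e\leq\alpha$, condition (\ref{pot}) holds. So a minimizer $K$ of $\Psi$ is an $\epsilon$-PNE.

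Let $f_e$, $o_e$ and $k_e$ count the players who use $e$ in both $K$ and $O$, only in $O$, and only in $K$, respectively. Obtain a random profile $S$ from $K$ by moving each player $i$ to $s_i^O$ independently with probability $p$. Then $X_e-f_e$ and $k_e-Y_e$ are independent binomial variables with parameters $(o_e,p)$ and $(k_e,p)$. Omitting the index $e$, we have
\begin{align*}
\EX[X(X+1)/2]-f(f+1)/2&=p(f+1)o+p^2o(o-1)/2,\\
\EX[XY]-fk&=-p\big(f-(1-p)o\big)k,\\
\EX[Y(Y+1)/2]-k(k+1)/2&=-pk^2+p^2k(k-1)/2.
\end{align*}
The minimality of $K$ and Lemma \ref{lem-dual} now give
\[
0\leq\frac{\EX[\Psi(S)]-\Psi(K)}p=\sum_{e\in E}a_e\Delta(f_e,o_e,k_e)\leq\CSUM(O)-g\,\CSUM(K),
\]
as required.\qed
\end{proof}

In the lower bounding instance, every successor of a player raises the cost of her $O$-strategy exactly $\alpha$ times as much as that of her $K$-strategy. The choices of the successors therefore become irrelevant to her.

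\begin{theorem}\label{thm-un-low}
For every $\epsilon\in[0,1)$ and $\delta>0$, there is an unweighted affine game $\CG$ with $\epsilon$-PoS$(\CG)\geq\gamma(\epsilon)-\delta$.
\end{theorem}
\begin{proof}
Fix positive integers $f$ and $k\leq N$. A {\em window} is a set of $k$ consecutive integers which meets $[N]$. Two distinct indices $i,j\in[N]$ lie in $A_{ij}=\max\{k-|i-j|,0\}$ common windows. Both $\sum_{j<i}A_{ij}$ and $\sum_{j>i}A_{ij}$ are at most $D=k(k-1)/2$. Put $b=\alpha\big(k(f+1)+(1+\alpha)D\big)+1$. The resources are:
\begin{itemize}
\item[$\bullet$] $e_I$ for each window $I$, with latency function $z$;
\item[$\bullet$] $e_{ij}$ for each pair $i<j$ in $[N]$, with latency function $\alpha A_{ij}z$;
\item[$\bullet$] $e_i$ for each $i\in[N]$, with constant latency $b-\alpha\sum_{j>i}A_{ij}\geq0$.
\end{itemize}
There are $f$ players whose only strategy is the set of all the resources $e_I$. In addition, for each $i\in[N]$ there is a player with strategies
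\[
s_i^O=\{e_i\}\cup\{e_{ij}:j>i\},\qquad s_i^K=\{e_I:i\in I\}\cup\{e_{ji}:j<i\}.
\]
Suppose that all $j<i$ play $K$ in $S$, and let $Y$ be the sum of $A_{ij}$ over the players $j>i$ who play $K$. Then
\[
c_i^O(S)=b+\alpha Y,\qquad c_i^K(S)\leq k(f+1)+(1+\alpha)D+Y.
\]
Hence $K$ is $\epsilon$-forced, and it is the only $\epsilon$-PNE.

We have $\CSUM(O)=Nb+(N+k-1)f^2$ and $\CSUM(K)\geq(N-k+1)\big((f+k)^2+\alpha D\big)$. Let $N\to\infty$, and then let $k\to\infty$ with $f/k\to r>0$. The resulting lower bound on $\CSUM(K)/\CSUM(O)$ tends to
\[
\frac{(1+r)^2+\alpha/2}{r^2+\alpha r+\alpha(1+\alpha)/2}.
\]
Write $g_0=1/\gamma(\epsilon)$. This ratio equals $\gamma(\epsilon)$ if and only if
\[
(1-g_0)r^2-(2g_0-\alpha)r+\frac{\alpha(1+\alpha)}2-g_0\left(1+\frac\alpha2\right)=0 .
\]
The discriminant is $-P(g_0)=0$, so $r=\frac{2g_0-\alpha}{2(1-g_0)}>0$ is a solution.\qed
\end{proof}

\subsection{Bounding the Approximate Price of Stability for Weighted Players}
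With weights, the same compensation occurs in the layered game at no extra cost, provided that we force the heavy players first.

\begin{theorem}\label{thm-w}
For every $\epsilon\in[0,1]$, the $\epsilon$-PoS of weighted affine games is exactly $\frac2{1+\epsilon}$. Their price of stability is exactly $2$ also for mixed Nash, correlated and coarse correlated equilibria.
\end{theorem}
\begin{proof}
The upper bound is \cite[Theorem 4]{B}, and we recall the argument. Let
\[
\Psi(S)=\sum_{e\in E}a_e\Big(\frac\alpha2{\cal L}_e(S)^2+\Big(1-\frac\alpha2\Big)\sum_{i:e\in s_i}w_i^2\Big).
\]
Removing a user $i$ lowers the term of $e$ by $a_ew_i(\alpha{\cal L}_e(S)-\epsilon w_i)$, so (\ref{pot}) holds. Since $\frac\alpha2\CSUM\leq\Psi\leq\CSUM$, a minimizer of $\Psi$ is within a factor $2/\alpha$ of the optimum.

For the lower bound, take any $x>0$ with $\alpha x^2<2$. Then $\alpha x<2$, because $\alpha\leq2$. Choose $\rho>1$ such that $\alpha\rho x^2<\rho+1$, and consider the layered game with $d=1$. Order the players by decreasing level.

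Let $i$ have level $j\geq1$, and suppose that $u_l=1$ for all $l>j$. The quantity $V_l(x-y_l)=x\sum_{j'<l}W_{j'}(1-u_{j'})$ is non-decreasing in $l$, so $y_{j+s}\leq x-\rho^{-s}(x-y_j)$. By Lemma \ref{lem-layer}(c),
\[
W_jc_i^K(S)\leq x(\rho-1)\sum_{s\geq1}\rho^{-s}\big(x-\rho^{-s}(x-y_j)\big)+o(1)=\frac{\rho x^2+xy_j}{\rho+1}+o(1).
\]
Consequently,
\[
W_j\big(c_i^O(S)-\alpha c_i^K(S)\big)\geq\Big(1-\frac{\alpha\rho x^2}{\rho+1}\Big)+\Big(1-\frac{\alpha x}{\rho+1}\Big)y_j-o(1),
\]
which is positive for large $M$. Level $0$ is covered by Lemma \ref{lem-layer}(b). Thus, for every $m$, there is an $M$ for which $K$ is $\epsilon$-forced. By Lemmas \ref{lem-forced} and \ref{lem-layer}(a), the unique equilibrium costs at least $mx^2/(m+\rho B)$ times the optimum. As $B$ does not depend on $m$, it remains to let $m\to\infty$ and then $x^2\to2/\alpha$.\qed
\end{proof}

\section{Quadratic and Higher Degree Latency Functions}\label{sec-poly}
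\subsection{Bounding the Price of Stability of Nash Equilibria}\label{sec-nash}
We show that, when quadratic latency functions are available, any strict equilibrium of a binary game can be turned into a unique one at negligible cost. We take many copies of the game and add one heavy player, the {\em inspector}, who may visit one copy. She shares a linear resource with each $O$-strategy of that copy and a quadratic resource with each $K$-strategy.

On a linear resource, two players increase each other's weighted costs by the same amount. On a quadratic one, the heavy player suffers almost twice as much as the light one. We can therefore arrange that the inspector is attracted by those who play $O$, while her presence drives them to $K$.

\begin{lemma}\label{lem-insp}
Let $\CG$ be a binary game of maximum degree $d\geq2$ such that $c_i^O(K)>c_i^K(K)$ for every player $i$, and $\CSUM(O)>0$. For every $\delta>0$, there is a weighted congestion game $\CG'$ of maximum degree $d$ with exactly one mixed Nash equilibrium. This equilibrium is pure, and PoS$(\CG')\geq\CSUM(K)/\CSUM(O)-\delta$.
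\end{lemma}
\begin{proof}
Let $\CG$ have $n$ players. The following positive constants depend only on $\CG$:
\begin{gather*}
\sigma=\min_i\big(c_i^O(K)-c_i^K(K)\big),\qquad C=\max_{i,S}\big|c_i^O(S)-c_i^K(S)\big|,\qquad\Gamma=10nC,\\
Q=\sum_iw_i^2,\qquad\kappa=\frac\sigma{2C}\min_iw_i^2,\qquad\lambda=\frac\kappa{2Q}<1.
\end{gather*}
Fix $v\geq2\max_iw_i$ and a positive integer $N$, and put $b=2C/v^2$.

\smallskip\noindent{\em The game.} Take $N$ disjoint copies of $\CG$, and call $(t,i)$ player $i$ of copy $t$. Add to her $O$-strategy a new resource $e^O_{t,i}$ and to her $K$-strategy a new resource $e^K_{t,i}$, with latency functions
\[
\ell_{e^O_{t,i}}(z)=a_{t,i}z,\quad\mbox{where }a_{t,i}=b\big(2v+(1-\lambda^t)w_i\big),\qquad\mbox{and}\qquad\ell_{e^K_{t,i}}(z)=bz^2.
\]
Note that $2bv\leq a_{t,i}\leq\frac52bv$. The inspector has weight $v$ and $N+1$ strategies. For $t\in[N]$, the strategy {\em visit $t$} consists of the $2n$ resources $e^O_{t,i},e^K_{t,i}$ and of a private resource with constant latency
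\[
\Gamma-\sum_i\big(a_{t,i}v+b(v+w_i)^2\big).
\]
This constant is positive, since each summand is at most $(\frac52+\frac94)bv^2<10C$. The strategy {\em rest} is a private resource with constant latency $\Gamma-b\kappa\lambda^N/2$, which is positive because $b\kappa\leq\sigma/4$.

\smallskip\noindent{\em Incentives of the inspector.} Consider any mixed Nash equilibrium of $\CG'$ and let
\[
D_t=\sum_iw_i^2\Pr[(t,i)\mbox{ plays }O]\in[0,Q].
\]
Visiting $t$ costs $\Gamma$ when the whole copy plays $K$. Each player $(t,i)$ who plays $O$ instead changes this cost by $a_{t,i}w_i-b(2vw_i+w_i^2)=-b\lambda^tw_i^2$. So the expected cost of visiting $t$ is
\begin{equation}\label{visit}
\Gamma-b\lambda^tD_t .
\end{equation}

\noindent{\em Incentives of the other players.} For player $(t,i)$, the cost of playing $O$ minus the cost of playing $K$ equals the corresponding difference in $\CG$ plus a correction. If the inspector does not visit $t$, the correction is $a_{t,i}w_i-bw_i^2\geq0$. If she does, it is
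\[
a_{t,i}(v+w_i)-b(v+w_i)^2\geq b(v^2-w_i^2)\geq\tfrac32C .
\]
This has two consequences.
\begin{itemize}
\item[(i)] If the inspector visits $t$ with probability one, then $D_t=0$. Indeed, the correction exceeds $C$, so every player of copy $t$ strictly prefers $K$.
\item[(ii)] If $D_t<\kappa$, then $D_t=0$. Indeed, by the union bound, the probability $\pi$ that somebody in copy $t$ plays $O$ is less than $\sigma/(2C)$. For each player of the copy, the expected difference in $\CG$ is then at least $\sigma-2C\pi>0$, and the correction is non-negative.
\end{itemize}

\noindent{\em Uniqueness.} Suppose that some $D_t$ is positive, and take the least such $t$. By (ii), $\lambda^tD_t\geq\lambda^t\kappa$. For $t'<t$ we have $D_{t'}=0$, and for $t'>t$ we have $\lambda^{t'}D_{t'}\leq\lambda^{t+1}Q=\lambda^t\kappa/2$. Also $\lambda^N\kappa/2<\lambda^t\kappa$. By (\ref{visit}), visiting $t$ is the only best response of the inspector, so she plays it with probability one. Then (i) gives $D_t=0$, a contradiction.

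Hence all copies play $K$, and the only best response of the inspector is to rest. A mixed Nash equilibrium exists, so this pure profile is the unique one.

\smallskip\noindent{\em Social values.} The equilibrium has social value at least $N\cdot\CSUM(K)$. If all copies play $O$ and the inspector rests, the social value is at most $N\big(\CSUM(O)+5CQ/v\big)+v\Gamma$, since $a_{t,i}\leq5C/v$. Therefore
\[
\mbox{PoS}(\CG')\geq\frac{\CSUM(K)}{\CSUM(O)+5CQ/v+v\Gamma/N}.
\]
It suffices to choose first $v$ and then $N$ large enough.\qed
\end{proof}

\begin{theorem}\label{thm-poly}
For every $d\geq2$, the price of stability of weighted congestion games of maximum degree $d$ is exactly $\Phi_d^{d+1}$, for both pure and mixed Nash equilibria.
\end{theorem}
\begin{proof}
The upper bound is Proposition \ref{prop-poa}. For the lower bound we apply Lemma \ref{lem-insp} to a path instance of the kind commonly used for the price of anarchy (see \cite{BGR}).

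Fix $0<x<\Phi_d$, so that $x^{d+1}<(1+x)^d$. Player $i\in[n]$ has weight $x^{-i}$ and strategies $s_i^O=\{e_i\}$ and $s_i^K=\{e_{i+1}\}$. The latency functions are $\ell_{e_j}(z)=x^{j(d+1)}z^d$ for $2\leq j\leq n+1$, and $\ell_{e_1}(z)=(1+x)^dx^{d+1}z^d$. For every $i$,
\[
w_ic_i^K(K)=x^{d+1}<(1+x)^d=w_ic_i^O(K).
\]
Moreover, $\CSUM(K)=nx^{d+1}$ and $\CSUM(O)=n-1+(1+x)^d$. The claim follows from Lemma \ref{lem-insp} as $n\to\infty$, $x\to\Phi_d$ and $\delta\to0$.\qed
\end{proof}

\subsection{Bounding the Price of Stability of Correlated Equilibria}
The proof of Lemma \ref{lem-insp} uses the independence of the players' choices. To handle correlation we return to the layered game, this time forcing the light players first. For $y\in[0,x]$, define
\[
H(y)=(1+y)^d-y^d,\qquad J(y)=\int_y^xH(z)\,dz,\qquad R(y)=x(1+y)^d-yH(y)+J(y).
\]
The following estimate is proved in the Appendix.

\begin{lemma}\label{lem-R}
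If $d\geq6$ and $x$ is sufficiently close to $\Phi_d$, then $R(y)\leq x^{d+1}$ for all $y\in[0,x]$.
\end{lemma}

\begin{theorem}\label{thm-cce}
For every $d\geq6$, the price of stability of weighted congestion games of maximum degree $d$ is exactly $\Phi_d^{d+1}$ also for correlated and coarse correlated equilibria.
\end{theorem}
\begin{proof}
Mixed Nash equilibria belong to both classes, so Proposition \ref{prop-poa} gives the upper bound. For the lower bound, fix $x<\Phi_d$ for which Lemma \ref{lem-R} applies. Consider the layered game with $\rho=1+\delta$, where $0<\delta\leq1$. The constants in the $O(\cdot)$ terms below depend only on $d$ and $x$.

For every profile and every $l\geq1$, we have $\rho y_{l+1}=y_l+x\delta u_l$. Hence $x\delta u_l=\rho(y_{l+1}-y_l)+\delta y_l$ and $|y_{l+1}-y_l|\leq x\delta$. Using $J'=-H$, Taylor's formula and $\rho+\delta=\rho^2-\delta^2$, we obtain
\begin{align*}
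x\delta\left((1-u_l)(1+y_l)^d+u_ly_l^d\right)
&=\delta\big(R(y_l)-J(y_l)\big)-\rho(y_{l+1}-y_l)H(y_l)\\
&=\delta R(y_l)+\rho J(y_{l+1})-\rho^2J(y_l)+O(\delta^2).
\end{align*}
Multiply by $\rho^{j-l}$ and sum over $l>j$. Since $J$ is bounded, its terms telescope to $-\rho J(y_{j+1})\leq0$. Moreover, $\sum_{l>j}\delta\rho^{j-l}=1$. By Lemmas \ref{lem-layer}(c) and \ref{lem-R}, every player $i$ of level $j\geq1$ thus satisfies
\[
W_jc_i^K(S)\leq x^{d+1}+O(\delta)+o(1)\qquad\mbox{as }M\to\infty.
\]

Order the players by increasing level. If all the levels below $j$ play $K$, then $y_j=x$ and $W_jc_i^O(S)\geq(1+x)^d>x^{d+1}$. Level $0$ is covered by Lemma \ref{lem-layer}(b). So we can fix $\delta$, independently of $m$, such that $K$ is $0$-forced for every $m$ once $M$ is large enough. By Lemmas \ref{lem-forced} and \ref{lem-layer}(a), the only coarse correlated equilibrium costs at least $mx^{d+1}/(m+\rho B)$ times the optimum. Let $m\to\infty$ and then $x\to\Phi_d$.\qed
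\end{proof}

\section{Appendix}
\subsection{Proof of Lemma \ref{lem-par}}
\begin{proof}
Let $\alpha\leq4/3$, so that $p=1+g-\alpha$ and $\theta=1$. Expanding shows that $(1-g)(4-2\alpha p)-(2-\alpha)^2=P(g)=0$. The second identity and the bounds on $\theta$ are immediate. Furthermore,
\[
P\Big(\frac{5\alpha}8\Big)=\frac{\alpha(4-3\alpha)(5\alpha-4)}{32}\geq0,\qquad P\Big(\alpha-\frac13\Big)=\frac{3\alpha^2-16\alpha+12}9<0 .
\]
Since $5\alpha/8<1$ and $P(1)<0$, the smaller root $g$ satisfies $5\alpha/8\leq g\leq\alpha-1/3$. Hence $1/2\leq1-3\alpha/8\leq p\leq2/3$.

Now let $4/3<\alpha<2$. The two identities read $1-g=(2-\alpha)^2/(4-\alpha)$ and $\alpha-g=\alpha/(4-\alpha)$, and they follow from (\ref{par}). The inequalities $1-3\alpha/8\leq1/2$ and $1\leq3\alpha/4\leq\theta$ follow from $\alpha\geq4/3$, and $\theta\leq\alpha$ follows from $\alpha\leq2$.\qed
\end{proof}

\subsection{Proof of Lemma \ref{lem-dual}}
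\begin{proof}
We must show that $F=(f+o)^2-g(f+k)^2-\Delta(f,o,k)$ is non-negative. Set
\[
h=\frac{\alpha p}2,\qquad\mu=\alpha(1-p),\qquad\eta=\frac h\mu=\frac p{2(1-p)},\qquad\xi=\frac{\mu k-(2-\alpha)f}{2(1-h)}.
\]
By Lemma \ref{lem-par}, $\alpha/4\leq h<1$, $1/2\leq\eta\leq1$ and $1-g=(2-\alpha)^2/(4(1-h))$. Together with $\mu+(2-\alpha)=2(1-h)$, the last identity yields
\begin{equation}\label{square}
(1-h)\xi^2=(1-g)f^2+(\alpha-2g)fk+(\alpha-g-h)k^2 .
\end{equation}
Expanding $F$, we therefore get
\begin{equation}\label{F1}
F=(1-h)\xi^2+fo+\Big(1-\frac p2\Big)o(o-1)+(h-\mu o)k-(\alpha-\vartheta)\big(f-(1-p)o\big)k .
\end{equation}

\noindent{\em Case $o=0$.} The product $(\alpha-\vartheta)f$ vanishes unless $f=1$, in which case it equals $\alpha-\theta\leq\alpha/4\leq h$. So $F\geq0$ by (\ref{F1}).

\smallskip\noindent{\em Case $o=1$, $f=0$.} From $\theta(1-p)=\alpha-g$ we get $F=(\alpha-g-h)k(k-1)$. The first factor is non-negative by (\ref{square}).

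\smallskip
In the remaining cases $\vartheta=\alpha$. Write $(h-\mu o)k=(\eta-o)\big(2(1-h)\xi+(2-\alpha)f\big)$ in (\ref{F1}) and complete the square in $\xi$. This gives
\begin{equation}\label{F2}
F\geq\Big(1-\frac p2\Big)o(o-1)-(1-h)(o-\eta)^2+f\big(\epsilon o+(1-\epsilon)\eta\big).
\end{equation}

\noindent{\em Case $o=1$, $f\geq1$.} By (\ref{F2}), $F\geq-(1-\eta)^2+\eta>0$.

\smallskip\noindent{\em Case $o\geq2$.} As $\eta\geq1/2$, we have $(o-\eta)^2-o(o-1)=\eta^2-(2\eta-1)o\leq(2-\eta)^2-2$. Since $h\geq p/2$ and $o(o-1)\geq2$, inequality (\ref{F2}) implies
\[
F\geq\Big(h-\frac p2\Big)o(o-1)-(1-h)\big((2-\eta)^2-2\big)\geq(2-p)-(1-h)(2-\eta)^2 .
\]
Write $p=1/2+\nu$ with $\nu\geq0$. Then $\eta=1/2+\nu/(1-p)\geq1/2+2\nu$, so $2-\eta\leq3/2-2\nu\leq2-p$. From $p\geq1-3\alpha/8$ we get $1-h\leq1-\alpha/4\leq\frac23(1+\nu)$. Hence $(1-h)(2-\eta)\leq(1+\nu)(1-\frac43\nu)\leq1$, and $F\geq0$ follows.\qed
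\end{proof}

\subsection{Proof of Lemma \ref{lem-R}}
\begin{proof}
We first check that
\begin{equation}\label{phi}
\sqrt{d+2}<\Phi_d<\frac{d+2}2\qquad\mbox{for }d\geq6 .
\end{equation}
The function $(1+1/t)^d-t$ is decreasing on $t>0$ and vanishes at $\Phi_d$. At $t=\sqrt{d+2}>2$ we have $(1+1/t)^d\geq1+d/t=t+1-2/t>t$, which gives the first inequality. The second one amounts to $\ln t-(2t-2)\ln(1+1/t)>0$ at $t=(d+2)/2\geq4$. This holds at $t=4$, because $(5/4)^6<4$. Since $\ln(1+1/t)\leq1/t$, the derivative of the left-hand side is at least $\frac{t-3}{t(t+1)}$, so it holds for all $t\geq4$.

Put $z=y/(1+y)$ and $z_0=x/(1+x)$. Differentiating $R$, we find $R'(y)=(1+y)^d\varphi(z)$, where
\[
\varphi(z)=d\big(x-(x+1)z\big)+(d+2)z^d-2 .
\]
For $x=\Phi_d$ we have $z_0^d=1/x$, so (\ref{phi}) gives
\[
\varphi(z_0)=\frac{d+2}x-2>0,\qquad\varphi'(z_0)=d(x+1)\Big(\frac{d+2}{x^2}-1\Big)<0 .
\]
By continuity, $\varphi(z_0)>0$ and $\varphi'(z_0)<0$ for all $x$ close to $\Phi_d$. As $\varphi$ is convex on $[0,z_0]$, it is positive on this whole interval. Thus $R$ increases on $[0,x]$, and $R(y)\leq R(x)=x^{d+1}$.\qed
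\end{proof}

\end{document}
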